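\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,total={7in,10in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\hC}{\widehat C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

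\title{Determinantal Adjoints and Positivity of Amplituhedron Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The canonical form of an amplituhedron is conjectured to be positive on its interior. We show that for $m=2$ and every $k$ the numerator of this form is the determinant of a symmetric matrix of linear forms in Pl\"ucker coordinates. The matrix is positive definite on the whole exterior cyclic polytope. Hence the form is positive, and the adjoint is a hyperbolic hypersurface which misses the closed amplituhedron. We then write the form as a sum of volumes of polytopes, built from triangles in the extendable dual amplituhedron. Finally, we use minors of the same matrix to prove the positivity conjecture for the $m=4$ one-loop NMHV amplituhedron, for any number of particles. The conjecture for general $k$ at $m=4$ remains open.
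\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gr(k,n)$ be the Grassmannian of $k$-planes in $\bR^n$. Its non-negative part $\Gr_{\geq0}(k,n)$ consists of the row spans of matrices with non-negative maximal minors. A real $(k+m)\times n$ matrix $Z$, with $n\geq k+m$, is called \emph{positive} if all its maximal minors are positive. Such a matrix maps $\Gr_{\geq0}(k,n)$ onto a semialgebraic set $\cA_{k,m,n}(Z)\subset\Gr(k,k+m)$, the \emph{amplituhedron} \cite{AT}.

For $m=2$ and $m=4$ the amplituhedron carries a rational top form, its \emph{canonical form}, which is computed by adding up the logarithmic forms of the tiles in a tiling. Dividing by a standard measure gives the \emph{canonical function} $\Omega_{k,m,n}(Y)$. For $m=4$ this function is a tree amplitude of planar $\mathcal N=4$ super Yang--Mills theory, and loop versions of the amplituhedron give the loop integrands. The term contributed by one tile has poles inside the amplituhedron and changes sign across them. Arkani-Hamed, Hodges and Trnka \cite{AHT} conjectured that the sum is nevertheless positive at every interior point, for all $k$ and $n$ and at every loop order.

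\begin{eg}[The case $k=1$]
The amplituhedron $\cA_{1,m,n}(Z)$ is a cyclic polytope. Its canonical function at an interior point $Y$ is the normalized volume of the polar polytope with respect to $Y$, so it is positive. For $m=2$ more is known: the numerator of $\Omega_{1,2,n}$ is a hyperbolic polynomial \cite{polypols}, and it has a symmetric determinantal representation \cite{BKP}.
\end{eg}

Mazzucchelli and Pratt \cite{MP} introduced the \emph{exterior cyclic polytope} $C_{k,m,n}(Z)$, the convex hull of the amplituhedron in Pl\"ucker space. We show that for $m=2$ positivity is a property of this whole polytope, and that it can be checked at the vertices. Below, $Z$ is any positive matrix of the appropriate size.

\begin{reptheorem}{thm:det}
For all $k\geq1$ and $n\geq k+2$ we have
\[
\Omega_{k,2,n}(Y)=\frac{\kappa^2\det M(Y)}{\gen{Y\,1\,2}\gen{Y\,2\,3}\cdots\gen{Y\,n\,n+1}}\,,
\]
where $\kappa$ is a nonzero real constant and $M(Y)$ is a symmetric matrix of size $n-k-2$, linear in the Pl\"ucker coordinates of $Y$. The matrix $M(Y)$ is positive definite on the cone over $C_{k,2,n}(Z)$. In particular, $\Omega_{k,2,n}$ is positive on the interior of the amplituhedron.
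\end{reptheorem}

The zero locus of the numerator is called the \emph{adjoint}. Thus the adjoint is cut out by a hyperbolic polynomial, and the exterior cyclic polytope lies in the interior of the associated spectrahedron.

Our second result explains the sign by volumes. The \emph{extendable dual amplituhedron} $\widetilde{\cA}_{k,2,n}(Z)$ of \cite{MP} is the intersection of the Grassmannian with the dual of $C_{k,2,n}(Z)$. An interior point $Y$ of the amplituhedron defines a polarity map $\pi_Y:\widetilde\cA_{k,2,n}(Z)\to\bR^{2k}$, given by $X\mapsto d\log\gen{YX}$.

\begin{reptheorem}{thm:volume}
There are $N=k(n-k-1)$ triangles $\sigma_1,\dots,\sigma_N\subset\widetilde\cA_{k,2,n}(Z)$, depending only on $Z$, such that for every interior point $Y$ of $\cA_{k,2,n}(Z)$,
\[
\Omega_{k,2,n}(Y)=2^k\sum_{1\le s_1<\dots<s_k\le N}\vol\big(\pi_Y(\sigma_{s_1})+\dots+\pi_Y(\sigma_{s_k})\big)\,.
\]
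Here $+$ denotes the Minkowski sum.
\end{reptheorem}

Our third result concerns $m=4$. The one-loop amplituhedron for $k=1$, also called NMHV, consists of the flags $Y\subset\Pi$ with $Y\in\cA_{1,4,n}(Z)$ and $\Pi\in\cA_{3,2,n}(Z)$. Its canonical function $\Omega^{(1)}_n$ is the one-loop NMHV integrand.

\begin{reptheorem}{thm:loop}
For every $n\geq5$ we have
\[
\Omega^{(1)}_n(Y,\Pi)=\Theta(Y,\Pi)\,\Omega_{3,2,n}(\Pi)+\sum_{a=1}^n\ \sum_{b=a+4}^{a+n-2}B_{ab}(Y)\,\frac{\kappa_{ab}^2\det M_{ab}(\Pi)}{\prod_{c=a}^{b-1}\gen{\Pi\,c\,c+1}}\,.
\]
Every term is regular and positive on the interior of the one-loop NMHV amplituhedron. In particular, $\Omega_n^{(1)}$ is positive there.
\end{reptheorem}

In this formula $B_{ab}$ is twice the area of a two-dimensional face of the polar of the cyclic polytope. The matrix $M_{ab}$ is a restriction of the quadratic form $M$, and $\Theta$ is defined in \eqref{eq:theta}. The factor following $B_{ab}$ is the canonical function of the smaller amplituhedron on $Z_a,\dots,Z_b$, with one pole removed. The point $\Pi$ usually lies outside that smaller amplituhedron, but Theorem~\ref{thm:det} still fixes the sign of the factor.

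These results do not settle the full conjecture of \cite{AHT}. We prove nothing about $m=4$ with $k\geq2$, or about higher loop orders.

The conjecture is motivated by the proposal of Hodges \cite{Hodges} that amplitudes are volumes of dual objects. It is discussed under the name positive convexity in \cite[Section 9]{ABL} and \cite{Lam}. For $m=2$, the adjoint was determined for $k=2$ by Ranestad, Sinn and Telen \cite{RST}. Koefler, Pavlov and Sinn \cite{KPS} recently proved that $\cA_{k,2,n}(Z)$ is a positive geometry for all $k$ and generic $Z$. A local expansion of $\Omega_{k,2,n}$, designed to be positive term by term, appears in \cite[Section 3.1]{AHT}. The inequalities it requires are closely related to Galashin's theorem that the ``magic projector'' of \cite{book} preserves total positivity \cite{origami1}. So the sign of $\Omega_{k,2,n}$ alone is accessible by other means. The new content of Theorem~\ref{thm:det} is the linear pencil $M$, and the control it gives on and beyond the boundary.

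Other approaches to dual volumes are found in \cite[Section 7.4]{ABL} and \cite{HLTZ,MR}. At one loop, the fibration over $\cA_{3,2,n}$ that we use was exploited by Kojima and Langer \cite{KL}. They derived from it expansions with only physical poles, and discussed their positivity. We are not aware of an earlier proof that is valid for all $n$.

\medskip
The paper is arranged as follows. Section~\ref{sec:review} fixes notation and recalls how canonical forms are computed from tilings. In Section~\ref{sec:det} we construct the matrix $M$ and prove Theorem~\ref{thm:det}. Section~\ref{sec:volume} treats dual volumes, and Section~\ref{sec:loop} treats the one-loop amplituhedron. Section~\ref{sec:open} collects open problems.

\section{Review of twistors and canonical forms}\label{sec:review}

\subsection{Exterior cyclic polytopes}

Until Section~\ref{sec:loop} we take $m=2$. We set $V=\bR^{k+2}$ and fix a positive matrix $Z$ with columns $Z_1,\dots,Z_n\in V$. Angle brackets denote determinants, and inside them $i$ stands for $Z_i$. For $Y\in\bigwedge^kV$ and $X\in\bigwedge^2V$ we write $\gen{YX}$ for the determinant $Y\wedge X$.

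For $I=\{i_1<\dots<i_k\}$ let $Z_I=Z_{i_1}\wedge\dots\wedge Z_{i_k}$. We denote by $\hC=\hC_{k,2,n}(Z)$ the set of nontrivial non-negative combinations of the $Z_I$. It is a pointed cone without its apex, and its projectivization is the exterior cyclic polytope \cite{MP}. By the Cauchy--Binet formula, every point of $\cA_{k,2,n}(Z)$ has a Pl\"ucker vector in $\hC$. We always represent points of the amplituhedron by such vectors.

We extend the indices by $Z_{n+i}=(-1)^{k-1}Z_i$. The matrix $(Z_2,\dots,Z_{n+1})$ is again positive, and it has the same cone $\hC$ and the same amplituhedron. We refer to this as \emph{cyclic symmetry}. The linear forms $\gen{Y\,i\,i+1}$ are non-negative on $\hC$.

Given $Y=y_1\wedge\dots\wedge y_k$, choose $v,v'\in V$ with $\gen{Yvv'}=1$. The planes near $Y$ are spanned by the vectors $y_r+x_rv+x_r'v'$. The \emph{standard measure} at $Y$ is
\begin{equation}\label{eq:mu}
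\mu=(dx_1\wedge dx_1')\wedge\dots\wedge(dx_k\wedge dx_k')\,.
\end{equation}
It depends only on the vector $Y$, and is homogeneous of degree $k+2$. It orients the interior of the amplituhedron.

\begin{lemma}\label{lem:interior}
A nonzero linear form which is non-negative on $\hC$ is positive on the interior of $\cA_{k,2,n}(Z)$.
\end{lemma}

\begin{proof}
In the coordinates above, the form is a nonzero polynomial of degree at most one in each variable. It is therefore harmonic, and the minimum principle applies.
\end{proof}

\subsection{Canonical forms from charts}

Let $\mathcal X$ be an irreducible real variety of dimension $e$. A \emph{chart} is a tuple $f=(f_1,\dots,f_e)$ of real rational functions that generate the function field of $\mathcal X$. Its \emph{region} $U_f$ is the set of real points where all $f_i$ are positive, oriented by $df_1\wedge\dots\wedge df_e$. Its \emph{form} is $\omega_f=d\log f_1\wedge\dots\wedge d\log f_e$.

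We regard oriented semialgebraic sets of dimension $e$ as chains with rational coefficients. Two chains are identified if they agree away from a proper subvariety. The following lemma is a version of the approach of Brown and Dupont \cite{BD}.

\begin{lemma}\label{lem:charts}
If a rational linear combination $\sum_fc_f[U_f]$ of regions of charts is zero, then $\sum_fc_f\,\omega_f=0$.
\end{lemma}

\begin{proof}
Choose a smooth real Zariski open subset $\mathcal X^\circ$ on which the relation holds and on which each $f$ is an open embedding into $(\bC^*)^e$. The orthant $\bR^e_{>0}$ is a closed oriented submanifold of $(\bC^*)^e$. Its Poincar\'e dual is the class of $\pm(2\pi i)^{-e}\,d\log t_1\wedge\dots\wedge d\log t_e$, with a sign depending only on $e$. Poincar\'e duality commutes with restriction to open subsets. Hence $\sum_fc_f\omega_f$ has class zero in $H^e(\mathcal X^\circ(\bC),\bC)$.

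This form has logarithmic poles on a normal crossing compactification of $\mathcal X^\circ$. By Deligne \cite[Section 3.2]{Deligne}, such forms inject into cohomology.
\end{proof}

\begin{definition}
If an oriented set $S$ satisfies $[S]=\sum_fc_f[U_f]$, then its \emph{canonical form} is $\sum_fc_f\,\omega_f$. For $S\subset\cA_{k,2,n}(Z)$, oriented by $\mu$, we write this form as $\Omega(S)\,\mu$. We set $\Omega_{k,2,n}=\Omega(\cA_{k,2,n}(Z))$.
\end{definition}

By Lemma~\ref{lem:charts}, this agrees with the sum over any tiling whose tiles have birational positive coordinates, which is the prescription of \cite{AT}. We need one such tiling. It was proposed in \cite{ATT} and established in \cite{BH,PSW}.

\begin{theorem}[\cite{BH,PSW}]\label{thm:kermit}
For each subset $J=\{j_1<\dots<j_k\}$ of $\{2,\dots,n-1\}$, the $2k$ functions
\[
(-1)^{t-1}\frac{\gen{Y\,1\,j_t}}{\gen{Y\,j_t\,j_t+1}}\,,\qquad(-1)^{t-1}\frac{\gen{Y\,j_t+1\;1}}{\gen{Y\,j_t\,j_t+1}}\,,\qquad t=1,\dots,k\,,
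\]
form a chart on $\Gr(k,k+2)$. Away from a proper subvariety, $\cA_{k,2,n}(Z)$ is the disjoint union of the regions $U_J$ of these charts. Moreover, $U_J$ consists of the points of the amplituhedron at which the sequence $\gen{Y12},\gen{Y13},\dots,\gen{Y1n}$ changes sign exactly between $j$ and $j+1$ for $j\in J$.
\end{theorem}

By cyclic symmetry, the index $1$ may be replaced by any index $j$. We call the result the \emph{tiling based at $j$}.

\section{Determinantal adjoints}\label{sec:det}

\subsection{The quadric of a polygon}

In this subsection $Y$ is a generic point of $\Gr(k,k+2)$, and we abbreviate $\gen{ab}=\gen{Yab}$ for $a,b\in V$. The vector
\begin{equation}\label{eq:ell}
\ell_{abc}=\gen{bc}\,a+\gen{ca}\,b+\gen{ab}\,c
\end{equation}
is trilinear and alternating in $a,b,c$. It lies in $Y$, because its image in the plane $V/Y$ vanishes.

\begin{definition}
A \emph{polygon} is a cyclically ordered sequence $v_1,\dots,v_p\in V$ in which consecutive vectors are independent. Its \emph{quadric} is
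\[
Q(v_1,\dots,v_p)=\sum_{i=1}^p\left(\frac{2\,v_iv_{i+1}}{\gen{v_iv_{i+1}}}-\frac{\gen{v_{i-1}v_{i+1}}}{\gen{v_{i-1}v_i}\gen{v_iv_{i+1}}}\,v_i^2\right)\in{\rm Sym}^2V\,.
\]
\end{definition}

Up to sign, the coefficients are the entries of the projector of \cite{book} mentioned in the introduction. Rescaling a vertex does not change $Q$, and reversing the order negates it.

\begin{lemma}\label{lem:additive}
For a triangle we have $Q(a,b,c)=\ell_{abc}^2/(\gen{ab}\gen{bc}\gen{ca})$. If a diagonal cuts a polygon into two polygons, then its quadric is the sum of their quadrics.
\end{lemma}

\begin{proof}
The first statement follows by expanding $\ell_{abc}^2$. In the second, the two edge terms of the diagonal cancel. Let $v$ be an endpoint of the diagonal, with neighbours $u,w$, and let $x$ be the other endpoint. The coefficients of $v^2$ add up by the Pl\"ucker relation
\[
\frac{\gen{ux}}{\gen{uv}\gen{vx}}+\frac{\gen{xw}}{\gen{xv}\gen{vw}}=\frac{\gen{uw}}{\gen{uv}\gen{vw}}\,.\qedhere
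\]
\end{proof}

In particular $Q(Z_1,\dots,Z_n)=\sum_{j=2}^{n-1}Q(Z_1,Z_j,Z_{j+1})$ lies in ${\rm Sym}^2Y$. Determinants of elements of ${\rm Sym}^2Y$, and of $k$-tuples of vectors in $Y$, are taken in a basis with $y_1\wedge\dots\wedge y_k=Y$. To a triple $T=(a,b,c)$ we attach
\[
\delta_T=\gen{ab}\gen{bc}\gen{ca}\,,\qquad\omega_T=d\log\frac{\gen{ab}}{\gen{ca}}\wedge d\log\frac{\gen{bc}}{\gen{ca}}\,.
\]

\begin{lemma}\label{lem:wedge}
For any triples $T_1,\dots,T_k$ we have
\[
\omega_{T_1}\wedge\dots\wedge\omega_{T_k}=\frac{\det(\ell_{T_1},\dots,\ell_{T_k})^2}{\delta_{T_1}\cdots\delta_{T_k}}\,\mu\,.
\]
\end{lemma}

\begin{proof}
Use the coordinates of \eqref{eq:mu}. Let $\bar a\in\bR^2$ be the image of $a$ modulo the moving plane, written in the basis $v,v'$. At the point $Y$ we have $d\bar a=-\sum_ra^r(dx_r,dx'_r)$, where $a^r$ is the coefficient of $y_r$ in $a$. Differentiating $\gen{bc}\bar a+\gen{ca}\bar b+\gen{ab}\bar c=0$ gives
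\[
\bar a\,d\gen{bc}+\bar b\,d\gen{ca}+\bar c\,d\gen{ab}=\sum_r\ell_T^r\,(dx_r,dx_r')\,.
\]
The wedge product of the two components on the left is $\delta_T\,\omega_T$. Hence
\[
\omega_T=\delta_T^{-1}\Big(\sum_r\ell_T^r\,dx_r\Big)\wedge\Big(\sum_r\ell_T^r\,dx'_r\Big)\,,
\]
and the claim follows by multiplying $k$ such forms.
\end{proof}

The next statement is the known formula \cite{ATT} expressing the canonical form as the $k$-th divided power of a two-form.

\begin{proposition}\label{prop:detQ}
Let $T_j=(Z_1,Z_j,Z_{j+1})$. Then
\[
\Omega(U_J)=\frac{\det(\ell_{T_j}:j\in J)^2}{\prod_{j\in J}\delta_{T_j}}\qquad\text{and}\qquad\Omega_{k,2,n}=\det Q(Z_1,\dots,Z_n)\,.
\]
\end{proposition}

\begin{proof}
Up to sign, the form of the chart $U_J$ is the product of the $\omega_{T_j}$ with $j\in J$. The correct sign is the one that is positive on $U_J$. By Theorem~\ref{thm:kermit} we have $\delta_{T_j}>0$ on $U_J$ for $j\in J$, so Lemma~\ref{lem:wedge} gives the first formula. Summing over $J$ and applying the Cauchy--Binet formula gives the second.
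\end{proof}

\subsection{A definite pencil}

For $Y\in\bigwedge^kV$, not necessarily decomposable, define a bilinear form on $\bR^n$ by
\[
q_Y(a,b)=\sum_{i<j}a_ib_j\gen{Y\,i\,j}\,.
\]
We have $q_Y(a,b)-q_Y(b,a)=\gen{Y\,Za\,Zb}$, so $q_Y$ is symmetric on $\ker Z$. Geometrically, a vector $a\in\ker Z$ defines a closed polygonal path with steps $a_iZ_i$. For decomposable $Y$, the number $q_Y(a,a)$ is twice the signed area of its projection from $Y$.

\begin{definition}\label{def:M}
Fix a basis $w_1,\dots,w_d$ of $\ker Z$, where $d=n-k-2$. We define $M(Y)$ to be the symmetric matrix with entries $-q_Y(w_s,w_t)$. We define $\kappa\neq0$ by requiring
\[
\det(Zu_1,\dots,Zu_{k+2})=\kappa\,\det(w_1,\dots,w_d,u_1,\dots,u_{k+2})\qquad\text{for all }u_1,\dots,u_{k+2}\in\bR^n\,.
\]
For $d=0$ we set $\det M=1$.
\end{definition}

\begin{proposition}\label{prop:definite}
The matrix $M(Y)$ is positive definite for every $Y\in\hC$.
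\end{proposition}

\begin{proof}
Since $M$ is linear, we may assume $Y=Z_I$. For $i\notin I$ let $\epsilon_i=(-1)^{\#\{r\in I\,:\,r>i\}}$. Positivity of $Z$ gives $\epsilon_i\epsilon_j\gen{Y\,i\,j}>0$ for $i<j$ outside $I$. Therefore we can choose coordinates on $V/Y$, with determinant $\gen{Y\cdot\cdot}$, in which
\[
\epsilon_iZ_i=r_i\,(1,t_i)\,,\qquad r_i>0\,,\qquad t_i\text{ strictly increasing in }i\notin I\,.
\]
Let $a\in\ker Z$, and put $b_i=\epsilon_ir_ia_i$ for $i\notin I$. Then $\sum_ib_i=0$, and so
\[
q_Y(a,a)=\sum_{i<j}b_ib_j(t_j-t_i)=\int_\bR\Big(\sum_{t_i<t}b_i\Big)\Big(\sum_{t_j>t}b_j\Big)dt=-\int_\bR\Big(\sum_{t_i<t}b_i\Big)^2dt\leq0\,.
\]
Equality forces all $b_i$ to vanish. In that case $a$ is supported on $I$, and $a=0$ because any $k$ columns of $Z$ are independent.
\end{proof}

The last step is the classical fact that the kernel $|s-t|$ is conditionally negative definite.

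\subsection{Positivity for $m=2$}

\begin{theorem}[Determinantal adjoints]\label{thm:det}
For all $k\geq1$ and $n\geq k+2$ we have
\begin{equation}\label{eq:main}
\Omega_{k,2,n}(Y)=\frac{\kappa^2\det M(Y)}{\gen{Y\,1\,2}\gen{Y\,2\,3}\cdots\gen{Y\,n\,n+1}}\,.
\end{equation}
The matrix $M(Y)$ is positive definite on $\hC_{k,2,n}(Z)$. In particular, $\Omega_{k,2,n}$ is positive on the interior of the amplituhedron.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:definite} and Lemma~\ref{lem:interior}, it suffices to prove \eqref{eq:main}. We may take $Y$ to be a generic point of the Grassmannian. The space $\Lambda=\{a\in\bR^n:Za\in Y\}$ has dimension $n-2$, and $q_Y$ is symmetric on it. We compute $q_Y$ in two bases of $\Lambda$.

The first basis consists of the vectors
\[
c_j=\gen{j\,j+1}\,e_1+\gen{j+1\;1}\,e_j+\gen{1\,j}\,e_{j+1}\,,\qquad j=2,\dots,n-1\,,
\]
for which $Zc_j=\ell_{T_j}$. Suppose $j<j'$. No index in the support of $c_j$ exceeds $j'$, so
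\[
q_Y(c_j,c_{j'})=\gen{j'+1\;1}\gen{Y\,\ell_{T_j}\,j'}+\gen{1\,j'}\gen{Y\,\ell_{T_j}\,j'+1}=0\,.
\]
A direct calculation gives $q_Y(c_j,c_j)=\delta_{T_j}$. Thus the inverse of $q_Y$ on $\Lambda$ is the tensor $\sum_jc_j^2/\delta_{T_j}$. Its image under $Z$ is $Q=Q(Z_1,\dots,Z_n)$.

The second basis is $w_1,\dots,w_d,\tilde y_1,\dots,\tilde y_k$, where $Z\tilde y_r=y_r$. Let $G$ be the matrix of $q_Y$ in this basis. Its upper left block is $-M(Y)$. By the previous paragraph, the lower right block of $G^{-1}$ is $Q$. Jacobi's identity for complementary minors gives
\begin{equation}\label{eq:jacobi}
\det Q=\frac{(-1)^d\det M(Y)}{\det G}\,.
\end{equation}

It remains to compute $\det G$. Complete both bases to bases of $\bR^n$ by adjoining $e_1,e_2$. The first then has determinant $\pm\prod_{j=2}^{n-1}\gen{1\,j}$, by triangularity. The second has determinant $\gen{1\,2}/\kappa$. Hence the change of basis has determinant $\pm\kappa\prod_{j=3}^{n-1}\gen{1\,j}$, and
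\[
\det G=\frac{\prod_{j=2}^{n-1}\gen{1\,j}\gen{j\,j+1}\gen{j+1\;1}}{\kappa^2\prod_{j=3}^{n-1}\gen{1\,j}^2}=\frac{(-1)^n}{\kappa^2}\,\gen{1\,n}\prod_{j=1}^{n-1}\gen{j\,j+1}\,.
\]
Finally, $(-1)^{n+d}\gen{1\,n}=(-1)^k\gen{1\,n}=\gen{n\,n+1}$. Substituting into \eqref{eq:jacobi} and using Proposition~\ref{prop:detQ} gives \eqref{eq:main}.
\end{proof}

\begin{eg}
Let $k=1$ and let $Z_1,\dots,Z_4$ be $(0,0,1),(1,0,1),(1,1,1),(0,1,1)$. The kernel of $Z$ is spanned by $w=(1,-1,1,-1)$, and $\kappa=\pm1$. For $Y=(x,y,1)$ we find $q_Y(w,w)=-1$. Formula \eqref{eq:main} gives $1/\big(y(1-x)(1-y)x\big)$, the canonical function of the unit square.
\end{eg}

\begin{cor}\label{cor:hyperbolic}
For $n>k+2$, the polynomial $\det M$ is hyperbolic with respect to every point of $\hC$. It has no zeros on the tube $\hC+i\bigwedge^kV$. In particular, the adjoint is disjoint from the closed exterior cyclic polytope.
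\end{cor}

\begin{proof}
If $A$ is positive definite and $B$ is real symmetric, then $\det(B+tA)$ has only real roots, and $A+iB$ is invertible.
\end{proof}

The next corollary is the one we need at one loop. For $a<b\leq a+n-1$ we set
\[
F[a,b]=\det Q(Z_a,Z_{a+1},\dots,Z_b)\,,
\]
with $F[a,a+1]=0$. If $b-a\leq k$, then the quadric has rank less than $k$, so $F[a,b]=0$. Otherwise $(Z_a,\dots,Z_b)$ is a positive matrix. We write $M_{ab}$ and $\kappa_{ab}$ for its data from Definition~\ref{def:M}.

\begin{cor}[Arcs]\label{cor:arcs}
If $b-a\geq k+1$, then
\[
(-1)^k\gen{Y\,a\,b}\,F[a,b]=\frac{\kappa_{ab}^2\det M_{ab}(Y)}{\prod_{c=a}^{b-1}\gen{Y\,c\,c+1}}\,.
\]
This function is regular and positive on the interior of the full amplituhedron $\cA_{k,2,n}(Z)$.
\end{cor}

\begin{proof}
The formula is \eqref{eq:main} for $(Z_a,\dots,Z_b)$. By cyclic symmetry we may take $a=1$. Then $M_{ab}$ represents the restriction of $-q_Y$ to the subspace of $\ker Z$ supported on $\{1,\dots,b\}$. This restriction is positive definite on $\hC_{k,2,n}(Z)$ by Proposition~\ref{prop:definite}.
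\end{proof}

\section{Dual volumes}\label{sec:volume}

The pairing $\gen{YX}$ identifies $\bigwedge^2V$ with the dual of $\bigwedge^kV$. Let $\hC^*$ be the dual cone of $\hC$. Under this identification, the extendable dual amplituhedron $\widetilde\cA_{k,2,n}(Z)$ of \cite{MP} is the set of points of $\Gr(2,k+2)$ with a Pl\"ucker vector in $\hC^*$.

\begin{definition}
A \emph{dual triple} is a triple $T=(a,b,c)$ of independent vectors of $V$ such that $a\wedge b$, $b\wedge c$ and $c\wedge a$ lie in $\hC^*$. We write $\sigma_T$ for the projective triangle spanned by these three points.
\end{definition}

Every element of the second exterior power of a three-dimensional space is decomposable. Hence $\sigma_T$ is contained in $\widetilde\cA_{k,2,n}(Z)$. By Lemma~\ref{lem:interior}, $\delta_T$ is positive on the interior of the amplituhedron.

\begin{lemma}[Cutting corners]\label{lem:corners}
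There are $N=k(n-k-1)$ dual triples $T_1,\dots,T_N$, independent of $Y$, with $Q(Z_1,\dots,Z_n)=Q(T_1)+\dots+Q(T_N)$.
\end{lemma}

\begin{proof}
We use induction on $n$, and put $r=k+2$. If $n=r$, then $(-1)^jZ_1\wedge Z_j$ lies in $\hC^*$ for all $j\geq2$. So we may take the $k$ triples $((-1)^jZ_1,Z_j,Z_{j+1})$ with $2\leq j\leq k+1$.

For $n>r$ we use the standard parametrization of the positive Grassmannian \cite{MarshRietsch}. Start with the $r\times n$ matrix $(\mathrm{Id}_r\,|\,0)$. For $p=r+1,\dots,n$ in turn, and for $i=p-1,p-2,\dots,p-r$ in turn, add a positive multiple of column $i$ to column $i+1$. The result is a positive matrix, and every positive matrix arises in this way up to left multiplication by a matrix of positive determinant.

Stopping before the last value of $p$, we obtain a positive matrix $Z'$ with $n-1$ columns and numbers $t_j>0$ such that
\[
Z_j=Z'_j\quad(j\leq n-r)\,,\qquad Z_j=Z'_j+t_jZ'_{j-1}\quad(n-r<j<n)\,,\qquad Z_n=t_nZ'_{n-1}\,.
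\]
Each $Z_I$ is a non-negative combination of the $Z'_{I'}$. Thus $\hC(Z')^*\subset\hC(Z)^*$, and dual triples for $Z'$ are dual triples for $Z$.

For $n-r<j<n$, insert $Z_j$ into the polygon $Z'$ between $Z'_{j-1}$ and $Z'_j$. This does not change the quadric, because $\ell$ vanishes on dependent triples. Now cut off the $k$ corners $Z'_j$ with $n-r<j<n-1$. Up to rescaling, what remains is the polygon $Z$. By Lemma~\ref{lem:additive},
\[
Q(Z)=Q(Z')+\sum_{j=n-r+1}^{n-2}Q(Z_j,Z_{j+1},-Z'_j)\,.
\]
The three wedge products of the $j$-th new triple are $Z_j\wedge Z_{j+1}$, $Z'_j\wedge Z'_{j+1}$ and $t_j\,Z'_{j-1}\wedge Z'_j$. They lie in $\hC(Z)^*$. The triple is independent, since it has the same span as $Z'_{j-1},Z'_j,Z'_{j+1}$.
\end{proof}

Let $Y$ be an interior point of the amplituhedron. For $X\in\widetilde\cA_{k,2,n}(Z)$, let $\pi_Y(X)\in\bR^{2k}$ be the differential of $\log\gen{YX}$ at $Y$, in the coordinates of \eqref{eq:mu}. The map $\pi_Y$ is projective linear, so $\pi_Y(\sigma_T)$ is a Euclidean triangle.

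\begin{theorem}[Dual volumes]\label{thm:volume}
Let $\sigma_1,\dots,\sigma_N\subset\widetilde\cA_{k,2,n}(Z)$ be the triangles of the triples in Lemma~\ref{lem:corners}. For every interior point $Y$ of $\cA_{k,2,n}(Z)$,
\[
\Omega_{k,2,n}(Y)=2^k\sum_{1\le s_1<\dots<s_k\le N}\vol\big(\pi_Y(\sigma_{s_1})+\dots+\pi_Y(\sigma_{s_k})\big)\,.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:detQ}, Lemma~\ref{lem:corners} and the Cauchy--Binet formula give
\begin{equation}\label{eq:squares}
\Omega_{k,2,n}(Y)=\sum_{s_1<\dots<s_k}\frac{\det(\ell_{T_{s_1}},\dots,\ell_{T_{s_k}})^2}{\delta_{T_{s_1}}\cdots\delta_{T_{s_k}}}\,.
\end{equation}
Each term is non-negative, and by Lemma~\ref{lem:wedge} it equals $\omega_{T_{s_1}}\wedge\dots\wedge\omega_{T_{s_k}}/\mu$. At $Y$, the form $\omega_T$ is the wedge product of two edge vectors of $\pi_Y(\sigma_T)$. So each term is the absolute determinant of $2k$ edge vectors, two from each triangle. This is $2^k$ times the volume of the Minkowski sum.
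\end{proof}

For $k=1$ the triangles subdivide the dual polygon, and we recover the usual formula. For $k\geq2$ we do not claim that the Minkowski sums have disjoint interiors.

\begin{remark}
Let $\Sigma$ be the disjoint union of the cones over $\sigma_1,\dots,\sigma_N$. Give each cone the Lebesgue measure $\nu$ determined by its three generators, and put $\ell(X)=\ell_{T_s}$ on the $s$-th cone. Since $1/\delta_{T_s}$ is the Laplace transform of that cone, \eqref{eq:squares} reads
\begin{equation}\label{eq:laplace}
\Omega_{k,2,n}(Y)=\frac1{k!}\int_{\Sigma^k}\det\big(\ell(X_1),\dots,\ell(X_k)\big)^2\,e^{-\gen{YX_1}-\dots-\gen{YX_k}}\,d\nu(X_1)\cdots d\nu(X_k)\,.
\end{equation}
Thus the canonical function is an integral against a non-negative measure on $k$ copies of the extendable dual amplituhedron. The squared determinant depends on $Y$, so \eqref{eq:laplace} does not by itself imply complete monotonicity.
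\end{remark}

\section{Positivity at one loop}\label{sec:loop}

\subsection{The one-loop NMHV amplituhedron}

Now let $V=\bR^5$, and let $Z$ be a positive $5\times n$ matrix. It defines two amplituhedra: the cyclic polytope $P=\cA_{1,4,n}(Z)$, and $\cA_{3,2,n}(Z)$. We denote points of the first by $Y$ and points of the second by $\Pi$. The previous sections apply to $\Pi$, with $k=3$. Since $Z_{n+i}=Z_i$, we read indices modulo $n$.

\begin{definition}
The \emph{one-loop NMHV amplituhedron} is the subset
\[
\cA_n^{(1)}(Z)=\{(Y,\Pi)\in P\times\cA_{3,2,n}(Z)\,:\,Y\subset\Pi\}
\]
of the eight-dimensional variety of flags $Y\subset\Pi\subset V$ with $\dim Y=1$ and $\dim\Pi=3$.
\end{definition}

In physics one writes $\Pi=YAB$, where $AB$ is the loop variable. By \cite[Theorem 5.1]{PSW}, our definition is the sign-flip definition of \cite{ATT}. The region contains the image of the positive one-loop Grassmannian used in \cite{AT,BHL}. For its BCFW tilings see \cite{Tessler,origami2}. Through Lemma~\ref{lem:charts} they identify its canonical form with the one-loop integrand. We do not use them in the proofs.

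Write $\Pi=\pi_1\wedge\pi_2\wedge\pi_3$ and $Y=\sum_ry_r\pi_r$, and let $\mu'=y_1\,dy_2\wedge dy_3+y_2\,dy_3\wedge dy_1+y_3\,dy_1\wedge dy_2$. We orient $\cA^{(1)}_n(Z)$ by $\mu\wedge\mu'$, with $Y$ in the cone spanned by the $Z_i$. We write the canonical form as $\Omega_n^{(1)}\,\mu\wedge\mu'$. Its existence is part of Proposition~\ref{prop:fibration}.

We recall the faces of $P$. Every pair of vertices spans an edge. The two-dimensional faces are the triangles $\{j,i,i+1\}$. The facets are the sets $\{i,i+1,j,j+1\}$, on which the non-negative forms $\gen{Y\,i\,i+1\,j\,j+1}$ vanish.

From now on $\Delta=(a,b,c)$ denotes a triangle of $P$, with its vertices in cyclic order. Let $D_\Delta,D'_\Delta$ be the linear forms of the two facets containing $\Delta$. Define $\gamma_\Delta>0$ and $\lambda_\Delta$ by
\[
D_\Delta\wedge D'_\Delta=\pm\gamma_\Delta\,\gen{\,\cdot\,\cdot\,a\,b\,c}\,,\qquad\lambda_\Delta(Y)=\frac{\gamma_\Delta}{D_\Delta(Y)D'_\Delta(Y)}\,.
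\]
We also write $\lambda_{abc}$ for $\lambda_\Delta$, in any order of the indices. This function is positive on the interior of $P$.

Let $\ell_\Delta=\ell_{abc}\in\Pi$ be the vector \eqref{eq:ell}, formed with the brackets $\gen{\Pi\cdot\cdot}$. Cramer's rule for six vectors in $\bR^5$ gives a second expression,
\begin{equation}\label{eq:cramer}
\ell_{abc}=\gen{\pi_2\pi_3\,abc}\,\pi_1-\gen{\pi_1\pi_3\,abc}\,\pi_2+\gen{\pi_1\pi_2\,abc}\,\pi_3\,.
\end{equation}

\subsection{A fibration by polygons}

The fiber of $\cA^{(1)}_n(Z)$ over $\Pi$ is the plane section $P\cap\Pi$. For generic $\Pi$, its vertices are the points where $\Pi$ meets a triangle $\Delta$. This happens when the three coefficients of $\ell_\Delta$ in \eqref{eq:ell} have the same sign. One of them is of the form $\gen{\Pi\,i\,i+1}$, so the common sign is positive. We therefore set
\[
U_\Delta=\{\Pi\in\cA_{3,2,n}(Z)\,:\,\gen{\Pi\,a\,b},\ \gen{\Pi\,b\,c},\ \gen{\Pi\,c\,a}>0\}\,.
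\]
As before, $F[a,b]$ is the determinant of the quadric of the arc running forwards from $a$ to $b$. In particular $F[a+1,a]=\Omega_{3,2,n}$.

\begin{lemma}\label{lem:Udelta}
Let $\Delta=(j,i,i+1)$. Away from a proper subvariety, $U_\Delta$ is a union of tiles of the tiling based at $j$, and
\[
\Omega(U_\Delta)=F[j,i+1]-F[j,i]+F[i,j]-F[i+1,j]\,.
\]
\end{lemma}

\begin{proof}
The sequence $\gen{\Pi\,j\,j+1},\dots,\gen{\Pi\,j\,j-1}$ begins with a positive term and has three sign changes. The condition defining $U_\Delta$ is that it passes from positive to negative between $i$ and $i+1$. So $U_\Delta$ is the union of the tiles $U_J$ in which $i$ is the first or the last element of $J$.

By Proposition~\ref{prop:detQ} and the Cauchy--Binet formula, $F[j,i+1]$ is the sum of $\Omega(U_J)$ over the sets $J$ whose elements come no later than $i$. Thus $F[j,i+1]-F[j,i]$ is the sum over the sets with last element $i$. In the same way, $F[i,j]-F[i+1,j]$ is the sum over the sets with first element $i$.
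\end{proof}

Fix a linear form $H$ which is positive on all the $Z_i$, and put
\[
\nu_\Delta=\lambda_\Delta(Y)\,\frac{H(\ell_\Delta)}{H(Y)}\,.
\]

\begin{proposition}\label{prop:fibration}
We have $\Omega_n^{(1)}=\sum_\Delta\nu_\Delta\,\Omega(U_\Delta)$, where the sum runs over the triangles of $P$.
\end{proposition}

\begin{proof}
Each tile $U_J$ based at $1$ lies in $U_\Delta$ for $\Delta=(1,j_1,j_1+1)$. Hence for generic $\Pi\in\cA_{3,2,n}(Z)$ the fiber is a nonempty convex polygon in the affine plane $\{Y\in\Pi:H(Y)=1\}$.

From a generic point outside a convex polygon, the visible edges form a nonempty proper arc. So there are exactly two vertices at which the two adjacent edge functions have opposite signs. For a point inside there are none. This gives an identity of chains,
\begin{equation}\label{eq:chains}
[\cA_n^{(1)}(Z)]=[\Pi\in\cA_{3,2,n}(Z)]-\frac12\sum_\Delta\big[\Pi\in U_\Delta\,,\ D_\Delta(Y)D'_\Delta(Y)<0\big]\,.
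\end{equation}
On the right, $Y$ ranges over the affine plane above, and all sets are oriented by $\mu\wedge\mu'$.

Let $U\subset U_\Delta$ be a tile, and let $\epsilon,\epsilon'$ be signs. Adjoining $\epsilon D_\Delta/H$ and $\epsilon'D'_\Delta/H$ to the chart of $U$ gives a chart on the flag variety. Its region is a bundle of quadrants over $U$. On a fiber, \eqref{eq:cramer} gives
\[
d\log\frac{D_\Delta}H\wedge d\log\frac{D'_\Delta}H=\frac{(H\wedge D_\Delta\wedge D'_\Delta)(\Pi)}{H(Y)D_\Delta(Y)D'_\Delta(Y)}\,\mu'=\pm\,\nu_\Delta\,\mu'\,.
\]
Since $H(\ell_\Delta)>0$ on $U_\Delta$, the function $\nu_\Delta$ has the constant sign $\epsilon\epsilon'$ on this bundle. Therefore the bundle, oriented by $\mu\wedge\mu'$, has canonical function $\epsilon\epsilon'\,\nu_\Delta\,\Omega(U)$.

The four quadrants together contribute zero. Applying this to each tile based at $1$, we see that the first term of \eqref{eq:chains} has canonical function zero. The two quadrants with $\epsilon\epsilon'=-1$ contribute $-2\nu_\Delta\Omega(U)$. Summing over the tiles in $U_\Delta$ and over $\Delta$ proves the claim.
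\end{proof}

The terms in Proposition~\ref{prop:fibration} have poles and change sign inside the region. We remove these poles by summing over the edges of $P$ instead of its triangles.

\begin{lemma}\label{lem:edges}
For each edge $\{a,b\}$ of $P$ there is a rational function $B_{ab}(Y)$, regular and positive on the interior of $P$, such that
\[
\sum_c\lambda_{abc}(Y)\,Z_c\equiv B_{ab}(Y)\,Y\pmod{Z_a,Z_b}\,.
\]
The sum runs over all $c$ for which $\{a,b,c\}$ is a triangle of $P$.
\end{lemma}

\begin{proof}
This is the Minkowski relation for the dual face. Let $Y$ be interior to $P$. Work in $\bar V=V/{\rm span}(Z_a,Z_b)$, with determinant $\gen{\,\cdot\cdot\cdot\,a\,b}$, and use it to identify $\bigwedge^2\bar V^*$ with $\bar V$. The cone over $P$ projects to the cone over a convex polygon, whose vertices are the $Z_c$ in the sum.

Let $p_1,\dots,p_h$ be the facet forms of this polygon, scaled so that $p_s(Y)=1$. They are the vertices of a convex polygon $P^\vee$ in the affine plane $\{p\in\bar V^*:p(Y)=1\}$. Order them so that $\det(p,p_s,p_{s+1})>0$ for $p$ inside $P^\vee$. If $Z_c$ is the common zero of $p_s$ and $p_{s+1}$, then $p_s\wedge p_{s+1}=\pm\lambda_{abc}Z_c$. The sign is positive, because $p(Z_c)>0$ for such $p$.

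For every $p$ in the affine plane, $\sum_s\det(p,p_s,p_{s+1})$ is twice the area of $P^\vee$. Call this number $B_{ab}$. Then $\sum_sp_s\wedge p_{s+1}=B_{ab}Y$ in $\bar V$, as required.
\end{proof}

We collect the triangles with three consecutive vertices into one function,
\begin{equation}\label{eq:theta}
\Theta(Y,\Pi)=\sum_{i=1}^n\nu_{(i-1,i,i+1)}\,.
\end{equation}

\begin{proposition}\label{prop:parts}
We have
\begin{equation}\label{eq:parts}
\Omega_n^{(1)}=\Theta\,\Omega_{3,2,n}+\sum_{(a,b)}B_{ab}\,\gen{\Pi\,b\,a}\,F[a,b]\,,
\end{equation}
where the sum runs over the ordered pairs of distinct indices which are not cyclically adjacent. Moreover,
\begin{equation}\label{eq:thetaY}
\sum_{i=1}^n\lambda_{i-1,i,i+1}\,\ell_{i-1,i,i+1}=\Theta\,Y\,.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:Udelta} can be read as follows. Each side $(a,b)$ of $\Delta$, directed by the cyclic order, whose endpoints are not adjacent contributes $F[b,a]-F[a,b]$ to $\Omega(U_\Delta)$. If the vertices of $\Delta$ are consecutive, there is one additional term $\Omega_{3,2,n}$. By Proposition~\ref{prop:fibration}, these additional terms sum to $\Theta\,\Omega_{3,2,n}$.

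Fix a non-adjacent pair $(a,b)$, and consider the triangles $\{a,b,c\}$. If $(a,b,c)$ is in cyclic order, then $F[a,b]$ occurs with coefficient $-\nu_{(a,b,c)}$. Otherwise it occurs with coefficient $+\nu_{(b,a,c)}$. Since $\ell$ is alternating, the total coefficient of $F[a,b]$ is
\[
-\frac1{H(Y)}\sum_c\lambda_{abc}\,H(\ell_{abc})\,.
\]
The vector $\ell_{abc}$ is linear in $Z_c$ and vanishes for $Z_c\in{\rm span}(Z_a,Z_b)$. By Lemma~\ref{lem:edges}, the coefficient equals $-B_{ab}\,H(\ell_{abY})/H(Y)$. As $Y\subset\Pi$, we have $\ell_{abY}=\gen{\Pi\,a\,b}\,Y$. This proves \eqref{eq:parts}.

In \eqref{eq:parts} nothing other than $\Theta$ can depend on $H$, and $\Omega_{3,2,n}\neq0$. So $\Theta$ does not depend on $H$ either. Since $H$ ranges over an open set of linear forms, \eqref{eq:thetaY} follows.
\end{proof}

\subsection{Positivity for $k=1$ at one loop}

It remains to determine the sign of $\Theta$. Let $W_j=\gen{\,\cdot\,j\,j+1\,j+2\,j+3}$. Up to a cyclic shift and a global sign, these linear forms are the columns of the \emph{twist} of $Z$. The twist preserves positivity \cite{MS}; see also \cite[Section 2]{MP}. That is, all ordered $5\times5$ minors of $(W_1,\dots,W_n)$ are nonzero and have the same sign.

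\begin{lemma}\label{lem:twist}
For all $i,j$ and all $\Pi\in\hC_{3,2,n}(Z)$ we have $W_j(\ell_{i-1,i,i+1})\geq0$.
\end{lemma}

\begin{proof}
By cyclic symmetry we may take $i=n-1$. Put $E=Z_{n-2}\wedge Z_{n-1}\wedge Z_n$. By linearity we may take $\Pi=Z_a\wedge Z_b\wedge Z_c$ with $a<b<c$. By \eqref{eq:cramer}, the vector in question is
\[
u_{abc}=\gen{b\,c\,E}\,Z_a-\gen{a\,c\,E}\,Z_b+\gen{a\,b\,E}\,Z_c\,.
\]
If $c\geq n-2$, this is a non-negative multiple of $Z_c$, and we are done. So assume $c\leq n-3$.

In suitable coordinates on $V/E$ with determinant $\gen{\,\cdot\,\cdot\,E}$, the vectors $Z_1,\dots,Z_{n-3}$ become $r_x(1,t_x)$, with $r_x>0$ and $t_x$ increasing. Put $h_x=W_j(Z_x)/r_x$. Then
\[
W_j(u_{abc})=r_ar_br_c\big(h_a(t_c-t_b)-h_b(t_c-t_a)+h_c(t_b-t_a)\big)\,.
\]
Thus the claim says that $h_x$ is a convex function of $t_x$. It suffices to check this for three consecutive points, that is, for $u=u_{a,a+1,a+2}$ with $1\leq a\leq n-5$.

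The vector $u$ lies both in ${\rm span}(Z_a,Z_{a+1},Z_{a+2})$ and in $E$. So it is annihilated by the four independent forms $W_{a-1},W_a,W_{n-3},W_{n-2}$. Hence $W_j(u)$ is a constant multiple of
\[
\det(W_j,W_{a-1},W_a,W_{n-3},W_{n-2})\,.
\]
The last four indices form two cyclically adjacent pairs. By positivity of the twist, this determinant has the same sign for all $j$ for which it is nonzero. For $j=a+1$ we have $W_{a+1}(u)=\gen{a+1\;a+2\;E}\,W_{a+1}(Z_a)>0$. Therefore $W_j(u)\geq0$ for all $j$.
\end{proof}

\begin{theorem}[Positivity at one loop]\label{thm:loop}
For every $n\geq5$ and every positive $5\times n$ matrix $Z$,
\begin{equation}\label{eq:loop}
\Omega^{(1)}_n(Y,\Pi)=\Theta(Y,\Pi)\,\Omega_{3,2,n}(\Pi)+\sum_{a=1}^n\ \sum_{b=a+4}^{a+n-2}B_{ab}(Y)\,\frac{\kappa_{ab}^2\det M_{ab}(\Pi)}{\prod_{c=a}^{b-1}\gen{\Pi\,c\,c+1}}\,.
\end{equation}
Every term is regular and positive on the interior of $\cA_n^{(1)}(Z)$. In particular, $\Omega_n^{(1)}$ is positive there.
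\end{theorem}

\begin{proof}
Formula \eqref{eq:loop} follows from Proposition~\ref{prop:parts} and Corollary~\ref{cor:arcs}, since $F[a,b]=0$ for arcs with fewer than five points.

Both projections from the flag variety are open maps. So at an interior point of $\cA_n^{(1)}(Z)$, the point $Y$ is interior to $P$ and $\Pi$ is interior to $\cA_{3,2,n}(Z)$. The terms of the double sum are then regular and positive by Lemma~\ref{lem:edges} and Corollary~\ref{cor:arcs}. The same holds for $\Omega_{3,2,n}(\Pi)$ by Theorem~\ref{thm:det}.

Applying $W_1$ to \eqref{eq:thetaY} gives
\[
\Theta=\frac1{W_1(Y)}\sum_{i=1}^n\lambda_{i-1,i,i+1}(Y)\,W_1(\ell_{i-1,i,i+1})\,.
\]
Every summand is regular, and it is non-negative by Lemma~\ref{lem:twist}. The summand with $i=4$ is positive, because $W_1(\ell_{345})=\gen{\Pi\,3\,4}\gen{12345}$. Hence $\Theta>0$.
\end{proof}

\begin{eg}[The cases $n=5$ and $n=6$]
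For $n=5$ the double sum is empty. Every fiber over the interior is a pentagon with canonical function $\Theta$, and $\Omega_5^{(1)}=\Theta\,\Omega_{3,2,5}$. For $n=6$ there are six arcs with five points, and
\[
\Omega_6^{(1)}=\Theta\,\Omega_{3,2,6}+\sum_{a=1}^6\frac{B_{a,a+4}\,\gen{a\;a+1\;a+2\;a+3\;a+4}^2}{\prod_{c=a}^{a+3}\gen{\Pi\,c\,c+1}}\,.
\]
As functions of the loop variable, the last six terms are box integrands. Their coefficients are positive on the cyclic polytope.
\end{eg}

\section{Open problems}\label{sec:open}

\begin{question}[Trees for $m=4$]
Is $\Omega_{2,4,n}$ positive on the interior of $\cA_{2,4,n}(Z)$ for all $n$? This is the first tree-level family of the conjecture in \cite{AHT} that our methods do not reach. Projecting from a line $Z_i\wedge Z_{i+1}$ maps the amplituhedron to one with $m=2$. The fibers are now four-dimensional subsets of $\Gr(2,4)$ rather than polygons, and we have no substitute for Lemma~\ref{lem:edges}.
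\end{question}

\begin{question}[Integrated positivity]
The one-loop ratio function is expected to have constant sign on the amplituhedron \cite{AHT,DHMT}. It is the integral over the loop variable of the difference between $\Omega_n^{(1)}$ and the product of $\Omega_{1,4,n}$ with the one-loop MHV integrand. Can this subtraction be distributed among the terms of \eqref{eq:loop} so that each integral converges and has the same sign?
\end{question}

\begin{question}[Spectrahedra]
The determinant of $M$ is a distinguished extension of the adjoint from the Grassmannian to Pl\"ucker space. How does it compare with the adjoint of the polytope $C_{k,2,n}(Z)$, asked about in \cite{MP}? What is the intersection of the spectrahedron $\{M\succeq0\}$ with the Grassmannian?
\end{question}

\end{document}
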